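\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{rhp}[theorem]{Riemann--Hilbert Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bchi}{\boldsymbol{\chi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[The Number of Solitons in a Finite Gap Solution]{The Number of Solitons Needed to Approximate a Finite Gap Solution to the Korteweg--de Vries Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

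\begin{abstract}
Finite gap solutions to the Korteweg--de Vries equation are known to be locally uniform limits of $N$-soliton solutions. In this paper we determine how large $N$ has to be. On a space-time domain $D$ dilated by a factor $L$ there is a sharp threshold at $N=\Phi(D)L$, where $\Phi(D)$ is an explicit integral over the spectral bands. Above the threshold we construct $N$-soliton solutions with exponentially small error, and below it the error of every $N$-soliton solution is bounded away from zero. On a long interval $I$ at fixed time we also find the second term. The least number of solitons giving accuracy $\eps$ is $\rho|I|+(\capa E+o(1))\log(1/\eps)$, where $\rho$ is the density of negative energy states and $\capa E$ is the Green capacity of the bands. This law extends to a class of infinite gap potentials, and its upper bound extends to primitive potentials.
\end{abstract}

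\maketitle

\section{Introduction}

The Korteweg--de Vries (KdV) equation
\begin{equation}\label{eq:KdV} u_t-6uu_x+u_{xxx}=0 \end{equation}
generates an isospectral flow of the Schr\"odinger operators $H_u=-\partial_x^2+u$. It has two classical families of exact solutions \cite{ZMNP84,GH03}. An $N$-soliton solution decays in $x$, and its operator has $N$ negative eigenvalues. A finite gap solution is quasi-periodic, and the spectrum of its operator consists of finitely many bands.

Marchenko \cite{Mar91}, building on a compactness theorem of Lundina \cite{Lun85}, described the closure of the multisoliton solutions under locally uniform convergence and showed that it contains the finite gap solutions. Dyachenko, Zakharov and Zakharov \cite{DZZ16} constructed elements of this closure, the primitive solutions, by the dressing method. Nabelek \cite{Nab19} found dressing functions for every finite gap solution. Discretizing them gives an effective choice of approximating $N$-soliton solutions, but no estimate of the error.

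Large $N$ limits have since been studied mostly as models of soliton gases. Girotti, Grava, Jenkins and McLaughlin \cite{GGJM} proved that a gas with one dressing function has elliptic asymptotics. Congy, El, Roberti and Tovbis \cite{CERT} gave evidence that soliton condensates are realized by finite gap solutions. For the focusing nonlinear Schr\"odinger equation, Gkogkou, Mazzuca and McLaughlin \cite{GMM} analyzed the formation of a condensate, and Jenkins and Tovbis \cite{JT} compared finite gap solutions with shrinking bands to multisoliton solutions. Doyon \cite{Doy26} showed that solitons located outside an interval can be removed from a KdV multisoliton field with little effect inside it, under assumptions that keep the density below that of a condensate.

To our knowledge, the least number of solitons needed to approximate a given finite gap solution has not been determined. We find its leading asymptotics on large space-time domains, and two terms of its asymptotics on long intervals. The upper bounds are constructive. The lower bounds hold for all multisoliton solutions, with no restriction on eigenvalues or norming constants.

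We use Marchenko's parametrization of reflectionless potentials by measures, and we discretize the measure by the rational Gauss quadrature of Gonchar and L\'opez \cite{GL78}. The capacity enters as it does in Gonchar's theorem on rational approximation of Markov functions \cite{Gon78}. The main task is to pass between the measure and the solution with no loss in the constants as the domain grows. The outcome is a nonlinear relative of the count of degrees of freedom of band-limited signals \cite{LW80}.

\begin{remark}
The symmetry $u(x,t)\mapsto u(x+6Ct,t)+C$ of \eqref{eq:KdV} shifts the spectrum by $C$. As in \cite{Nab19}, we use it to make the unbounded band equal to $[0,\infty)$. All solutions are real and nonsingular, and multisoliton solutions have zero background.
\end{remark}

The paper is organized as follows.
\begin{itemize}
\item Section 2 states the main results, theorems \ref{thm:st} and \ref{thm:int}.
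\item Section 3 reviews the Weyl and Baker--Akhiezer functions and proves two lemmas.
\item Section 4 proves the space-time threshold.
\item Section 5 proves the two-term law on intervals.
\item Section 6 lists some open questions.
\end{itemize}

\section{Counting the Solitons in a Finite Gap Solution}

Let $N(X,\eps)$ be the least $N$ for which some $N$-soliton solution $v$ satisfies $\sup_X|u-v|\le\eps$. Here $X$ is a subset of the $x,t$-plane, or an interval in $x$ at a fixed time. For a compact set $E\subset(0,\infty)$ put
\[ \Sigma_E=\{-\kappa^2:\kappa\in E\}\cup[0,\infty),\qquad \Gamma=E\cup(-E),\qquad G(z,\kappa)=\log\left|\frac{z+\kappa}{z-\kappa}\right|. \]
The kernel $G$ is the Green function of the right half-plane. The Green capacity of $E$ is defined by
\[ \frac1{\capa E}=\inf_\omega\iint G(\kappa,s)\,d\omega(\kappa)\,d\omega(s), \]
where $\omega$ runs over probability measures on $E$. If $\capa E>0$ there is a unique minimizer $\omega_E$, the equilibrium measure. Its potential is at most $1/\capa E$, with equality on $E$ when $E$ is a finite union of intervals \cite{ST97}.

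A finite gap solution has spectrum $\Sigma_E$ with
\begin{equation}\label{eq:E} E=\bigcup_{j=1}^g[\kappa_{2j-1},\kappa_{2j}],\qquad 0<\kappa_1<\dots<\kappa_{2g}. \end{equation}
Let $P(z)=\prod_{j=1}^{2g}(z^2-\kappa_j^2)$. On the bands, the quasimomentum and quasienergy differentials give real densities $f_1$ and $f_3$. On each band they are polynomials divided by $\sqrt{|P|}$, and they are characterized by
\begin{equation}\label{eq:NDR} \int_E G(\kappa,s)f_1(s)\,ds=\kappa,\qquad \int_E G(\kappa,s)f_3(s)\,ds=4\kappa^3,\qquad \kappa\in E. \end{equation}
These are the dispersion relations of a condensate \cite{CERT}, and $f_1$ is the density of states. For a compact set $D$ in the $x,t$-plane define
\begin{equation}\label{eq:Phi} \Phi(D)=\int_E\Big[\max_{(x,t)\in D}\big(xf_1(\kappa)-tf_3(\kappa)\big)-\min_{(x,t)\in D}\big(xf_1(\kappa)-tf_3(\kappa)\big)\Big]d\kappa. \end{equation}

\begin{theorem}\label{thm:st}
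Let $u$ be a finite gap solution with spectrum $\Sigma_E$. Let $D$ be the closure of a bounded connected open set containing the origin. For every $\eta>0$ there are $c>0$ and $L_0$ such that the following hold for $L\ge L_0$.
\begin{enumerate}
\item There is an $N$-soliton solution $v$ with $N\le(\Phi(D)+\eta)L$ and $\sup_{LD}|u-v|\le e^{-cL}$.
\item Every $N$-soliton solution $v$ with $N\le(\Phi(D)-\eta)L$ has $\sup_{LD}|u-v|\ge c$.
\end{enumerate}
In particular, $N(LD,\eps_L)/L\to\Phi(D)$ whenever $\eps_L\to0$ and $\log(1/\eps_L)=o(L)$.
\end{theorem}

Formula \eqref{eq:Phi} is of Crofton type. If solitons of parameter $\kappa$ are drawn as straight lines with density $f_1(\kappa)$ and velocity $f_3(\kappa)/f_1(\kappa)$, then $\Phi(D)$ counts the lines that meet $D$. For a rectangle of width $X$ and duration $T$ it equals $X\int_Ef_1+T\int_E|f_3|$. On a fixed compact set our construction converges faster than exponentially (corollary \ref{cor:gauss}).

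The second theorem is not restricted to finitely many gaps. Recall that a potential is reflectionless on a set if its half-line Weyl functions satisfy $m_+(\lambda+i0)=-\overline{m_-(\lambda+i0)}$ almost everywhere on that set. Let $n_u(I)$ be the number of negative eigenvalues of $H_u$ on an interval $I$ with Dirichlet conditions.

\begin{theorem}\label{thm:int}
Let $E\subset(0,\infty)$ be compact and let $\eta>0$. There is $C=C(E,\eta)$ with the following properties. Let $u$ be reflectionless on $(0,\infty)$ with spectrum contained in $\Sigma_E$, let $I$ be a compact interval, and let $0<\eps<\min\{1,(\min E)^2\}$.
\begin{enumerate}
\item We have
\[ n_u(I)-2\le N(I,\eps)\le n_u(I)+(\capa E+\eta)\log(1/\eps)+C. \]
\item Suppose also that $u$ is reflectionless on $\Sigma_E$, that $\capa E>0$, and that $\omega_E$ is absolutely continuous. If $|I|\ge1+C\log(1/\eps)$, then
\[ N(I,\eps)\ge n_u(I)+(\capa E-\eta)\log(1/\eps)-C. \]
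\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:fg}
Let $u$ be a finite gap potential with spectrum $\Sigma_E$, and put $\rho=\int_Ef_1$. As $\eps\to0$ and $|I|/\log(1/\eps)\to\infty$,
\[ N(I,\eps)=\rho|I|+(\capa E+o(1))\log(1/\eps). \]
For fixed small $\eps$, the difference $N(I,\eps)-\rho|I|$ is bounded uniformly in $I$.
\end{corollary}

For a cnoidal wave, $1/\rho$ is the period and the equilibrium potential is a multiple of $\re\int_0^zP^{-1/2}$. The corollary then reads
\[ N(I,\eps)=\frac{\kappa_2}{2K}|I|+\Big(\frac{K'}{\pi K}+o(1)\Big)\log\frac1\eps, \]
where $K,K'$ are the complete elliptic integrals of modulus $\kappa_1/\kappa_2$.

\begin{remark}
Part (1) of theorem \ref{thm:int} applies to every locally uniform limit of multisoliton potentials with eigenvalues in $\Sigma_E$, and hence to the primitive potentials obtained as such limits. Part (2) applies to infinite gap reflectionless potentials when $E$ is homogeneous in the sense of Carleson. Indeed, harmonic measure on such a set is absolutely continuous \cite{SY97}, and $\omega_E$ is an average of harmonic measures.
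\end{remark}

\section{The Weyl and Baker--Akhiezer Functions on the $z$-Plane}

We write the energy as $\lambda=-z^2$. Let $\cM_R$ be the set of potentials $w$ that are reflectionless on $(0,\infty)$ and have spectrum in $[-R^2,\infty)$. For $\pm\re z>0$, let $\psi$ solve $\psi''=(w+z^2)\psi$ and be square integrable at $\pm\infty$. Fix a base point $a$ and put $M(z)=-\psi'(a,z)/\psi(a,z)$. Thus $m_+(\lambda)=-M(z)$ and $m_-(\lambda)=M(-z)$ for $\re z>0$.

We use the following results of Marchenko \cite{Mar91}. For the bijection see also \cite[Theorem 4.1]{HMR}, where $z$ is replaced by $-z$.
\begin{itemize}
\item The formula
\begin{equation}\label{eq:M} M(z)=z+\int\frac{d\sigma(s)}{s-z} \end{equation}
gives a bijection between $\cM_R$ and the positive measures $\sigma$ on $(-R,R)$ with $\int(R^2-s^2)^{-1}d\sigma\le1$.
\item Each $w\in\cM_R$ is smooth, with $-2R^2\le w\le0$ and $w(a)=-2\sigma(\R)$.
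\item The potential $w$ is an $N$-soliton potential if and only if $\sigma$ consists of $N$ atoms.
\end{itemize}
We call $\sigma$ the measure of $w$ at $a$. By \eqref{eq:M}, the map $s\mapsto-s^2$ takes the positive part of its support to the negative Dirichlet spectrum on $(a,\infty)$, and the negative part to the negative Dirichlet spectrum on $(-\infty,a)$. We also need
\begin{equation}\label{eq:W} W(z)=M(z)-M(-z)=2z\Big(1+\int\frac{d\sigma(s)}{s^2-z^2}\Big)=2z+\frac{w(a)}z+O(z^{-3}). \end{equation}
A Dirichlet condition at one point is a rank one perturbation of the resolvent. Imposing it changes the number of eigenvalues in any interval by at most one, and does not increase the number of negative eigenvalues.

Now let $u$ be a finite gap or multisoliton solution. We recall some standard properties of its Baker--Akhiezer function \cite{ZMNP84,GH03}. It solves
\begin{equation}\label{eq:Lax} \psi_{xx}=(u+z^2)\psi,\qquad \psi_t=(2u-4z^2)\psi_x-u_x\psi,\qquad \psi(0,0,z)=1, \end{equation}
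and $e^{zx-4z^3t}\psi$ is holomorphic and equal to $1$ at $z=\infty$. The function \eqref{eq:M} at the base point $(x,t)$ is $M(x,t,z)=-\psi_x/\psi$, and we omit $(x,t)$ from $M$ and $W$ at the origin. Set
\[ \Psi(x,t,z)=\begin{pmatrix}\psi(x,t,z)&\psi(x,t,-z)\\ \psi_x(x,t,z)&\psi_x(x,t,-z)\end{pmatrix},\qquad \Psi_0=\begin{pmatrix}1&1\\-M(z)&-M(-z)\end{pmatrix}. \]
Then $\Psi=T\Psi_0$, where the transfer matrix $T$ of \eqref{eq:Lax} is entire in $z^2$ and has determinant one. Taking determinants gives
\begin{equation}\label{eq:prod} \psi(x,t,z)\psi(x,t,-z)=W(z)/W(x,t,z). \end{equation}
For an $N$-soliton solution,
\begin{equation}\label{eq:Q} \psi(x,t,z)=e^{-zx+4z^3t}\,Q(x,t,z)/Q(0,0,z), \end{equation}
where $Q$ is a monic polynomial of degree $N$ in $z$ with real zeros.

For a finite gap solution, $\psi$ is meromorphic in $\C\setminus\Gamma$ and
\[ W(z)=2z\sqrt{P(z)}\Big/\prod_{j=1}^g(z^2-\gamma_j^2),\qquad \gamma_j\in[\kappa_{2j-2},\kappa_{2j-1}],\quad\kappa_0=0. \]
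The same formula holds at every $(x,t)$ with other $\gamma_j$. Off $\Gamma$, the measure $\sigma$ consists of at most one atom from each pair $\pm\gamma_j$.

For $A=(x,t)$ let $\nu_A$ be the odd extension of $xf_1-tf_3$ from $E$ to $\Gamma$, and put
\begin{equation}\label{eq:Theta} \Theta(A,z)=\re(zx-4z^3t)+\int_\Gamma\log|z-s|\,\nu_A(s)\,ds. \end{equation}
This function is linear in $A$, odd in $z$ and harmonic off $\Gamma$, and it vanishes on $\Gamma$ by \eqref{eq:NDR}. In the Its--Matveev formula for $\psi$, the exponential factor has modulus $e^{-\Theta}$, and the theta functions depend on $A$ through a point of a compact torus. Hence, uniformly in $A\in\R^2$,
\begin{equation}\label{eq:BA} |\psi(A,z)|+|\psi_x(A,z)|\le Ce^{-\Theta(A,z)} \end{equation}
on compact subsets of $\C\setminus(\Gamma\cup\{\pm\gamma_j\})$. Together with \eqref{eq:prod}, this gives $\log|\psi|=-\Theta+O(1)$ on compact subsets of the open first quadrant.

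Our first lemma is a form of the Gonchar--L\'opez estimate \cite{GL78}. We include a proof because we need uniformity in the measure.

\begin{lemma}\label{lem:quad}
Let $S$ be a union of $d$ disjoint compact intervals, and let $G_S$ be the Green function of $\overline\C\setminus S$. Let $\beta$ be a probability measure with compact support in $\overline\C\setminus S$, symmetric under conjugation and with no mass on $\R\cup\{\infty\}$. Put $U^\beta(z)=\int G_S(z,\zeta)\,d\beta(\zeta)$.

For each finite positive measure $\mu$ on $S$ there are positive measures $\mu_n$ of the same mass on the convex hull of $S$, consisting of at most $n$ atoms with at most one in each gap of $S$, such that
\[ \Big|\int\frac{d(\mu_n-\mu)(s)}{s-z}\Big|\le\mu(S)\exp\big(-2nU^\beta(z)+o(n)\big). \]
The term $o(n)$ is uniform in $\mu$ and on compact sets of $z\in\C$ that avoid the hull of $S$ and the support of $\beta$.
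\end{lemma}

\begin{proof}
For each $n$ choose distinct points $z_1,\dots,z_{n-1}$ in the upper half-plane. Choose them so that, as $n\to\infty$, they approach the support of $\beta$ and the normalized counting measures of the $z_k,\bar z_k$ converge to $\beta$. Let $p(s)=\prod_k|s-z_k|^2$.

If $\mu$ is supported on at most $n$ points, take $\mu_n=\mu$. Otherwise let $\mu_n/p$ be the $n$-point Gauss quadrature of $\mu/p$. Its weights are positive, its nodes lie in the hull of $S$, and each gap contains at most one node. The measures $\mu_n$ and $\mu$ give the same integral to $q/p$ whenever $\deg q\le2n-1$. So they have the same mass, and $\delta(z)=\int(s-z)^{-1}d(\mu_n-\mu)$ vanishes at every $z_k$ and $\bar z_k$.

Let $y_j$ be the nodes in the gaps. The function
\[ \log\Big|\delta(z)\prod_j(z-y_j)\Big|-d\,G_S(z,\infty)+\sum_k\big(G_S(z,z_k)+G_S(z,\bar z_k)\big) \]
is subharmonic in $\overline\C\setminus S$. On the level set $G_S(z,\infty)=\eta$, with $\eta$ small, the first term is at most $\log\mu(S)+C_\eta$. The sum is at most $Cn\eta$ there, by Harnack's inequality. By the maximum principle the function is at most $\log\mu(S)+C_\eta+Cn\eta$ outside this level set. On the compact sets in question the sum equals $2nU^\beta(z)+o(n)$ and $\prod_j|z-y_j|$ is bounded below. Since $\eta$ is arbitrary, the lemma follows.
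\end{proof}

The second lemma is the starting point of both lower bounds.

\begin{lemma}\label{lem:weyl}
Let $u,v$ be bounded real potentials with $|u-v|\le\eps\le1$ on $I=[a,b]$, where $|I|\ge1$. Let $Z$ be a compact subset of $\{\re z>0\}$ such that $-z^2$ is outside the spectrum of $H_u$ for $z\in Z$. Then at the base point $a$,
\[ |M_u(z)-M_v(z)|\le C(\eps+e^{-c|I|})\,|\im z|^{-2},\qquad z\in Z\setminus\R. \]
The constants depend only on $Z$, $\|u\|_\infty$ and the spectrum of $H_u$.
\end{lemma}

\begin{proof}
For $w=u,v$ normalize $\psi_w(a)=1$, and let $\|\cdot\|$ be the norm of $L^2(a,\infty)$. Since $|w|\le\|u\|_\infty+1$ on $I$, the differential equation gives $|\psi_w|+|\psi_w'|\le C\|\psi_w\|$ on $I$. Green's identity then gives
\[ \|\psi_w\|^2=|\im M_w(z)|/|\im z^2|\le C\|\psi_w\|/|\im z|. \]
Thus $|\psi_w|+|\psi_w'|\le C/|\im z|$ on $I$.

Let $\theta$ be a smooth cutoff equal to $0$ to the left of $a$ and to $1$ to the right of $a+1$. Then $(H_u+z^2)(\theta\psi_u)$ is supported in $[a,a+1]$. The exponential decay of the resolvent kernel of $H_u$ (the Combes--Thomas estimate) therefore gives $|\psi_u|+|\psi_u'|\le Ce^{-c(x-a)}/|\im z|$. The Wronskian $\psi_u\psi_v'-\psi_u'\psi_v$ equals $M_u-M_v$ at $a$ and has derivative $(v-u)\psi_u\psi_v$. Integrating this derivative over $I$ proves the lemma.
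\end{proof}

\section{From the Baker--Akhiezer Function to the $N$-Soliton Solution}

In this section $u$ is a finite gap solution and $v$ is a multisoliton solution. Objects belonging to $v$ carry a tilde, measures are taken at the origin, and $\delta=\tilde M-M$.

Let $\cC$ be a finite union of mutually exterior smooth Jordan curves, oriented counterclockwise. We assume that $\cC$ is symmetric under $z\mapsto-z$, encloses $\Gamma$, and avoids $0$ and the points $\pm\gamma_j$. On $\cC$ define
\begin{equation}\label{eq:J} J=\Psi\Psi_0^{-1}\tilde\Psi_0\Psi^{-1}=\Id+\frac1{W(z)}\,\Psi\begin{pmatrix}\delta(z)&\delta(-z)\\-\delta(z)&-\delta(-z)\end{pmatrix}\Psi^{-1}, \end{equation}
and put $\Delta(x,t)=\max_\cC\|J-\Id\|$. The matrix $J$ depends on $v$ only through $\delta$. The first row of $W\Psi^{-1}$ is $(\psi_x,-\psi)$ evaluated at $-z$, and the second is $(-\psi_x,\psi)$ evaluated at $z$. So \eqref{eq:BA} and the symmetry of $\cC$ give
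\begin{equation}\label{eq:Delta} \Delta(A)\le C_\cC\max_{z\in\cC}|\delta(z)|\big(1+e^{2\Theta(A,z)}\big). \end{equation}

\begin{proposition}\label{prop:comp}
Suppose that $\tilde\sigma-\sigma$ has total mass zero and is supported strictly inside $\cC$. There are $c,C>0$, depending only on $\cC$, such that
\[ |u(x,t)-v(x,t)|\le C\Delta(x,t)\qquad\text{whenever }\Delta(x,t)\le c. \]
If $\cC$ is a circle $|z|=r\ge1$, then $c$ is an absolute constant and $C=O(r^4)$.
\end{proposition}

We will show that the row vector
\[ \bchi=(1,0)\tilde TT^{-1}\ \text{ inside }\cC,\qquad \bchi=(1,0)\tilde\Psi\Psi^{-1}\ \text{ outside }\cC \]
solves the following problem for each fixed $x,t$.

\begin{rhp}\label{rhp}
Find $\bchi=(\chi_1,\chi_2)$ such that
\begin{enumerate}
\item $\bchi$ is holomorphic off $\cC$, with continuous boundary values $\bchi_+$ from inside and $\bchi_-$ from outside.
\item $\bchi_-=\bchi_+J$ on $\cC$.
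\item $\bchi=(1,0)+(c_1,c_2)z^{-2}+O(z^{-4})$ as $z\to\infty$, for some $c_1,c_2$.
\end{enumerate}
\end{rhp}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Holomorphy inside $\cC$ is clear, and (2) follows from $\Psi=T\Psi_0$ and $\tilde\Psi=\tilde T\tilde\Psi_0$. Outside $\cC$, with $x,t$ suppressed,
\[ \chi_1=\frac{\tilde\psi(z)\psi_x(-z)-\tilde\psi(-z)\psi_x(z)}{W(z)},\qquad \chi_2=\frac{\tilde\psi(-z)\psi(z)-\tilde\psi(z)\psi(-z)}{W(z)}. \]
These functions are even, and the exponentials cancel at infinity. This gives (3).

Outside $\cC$, singularities can occur only at $0$ and $\pm\gamma_j$. There the functions $\psi,\psi_x,\tilde\psi$ have at most simple poles, located at the common atoms of $\sigma$ and $\tilde\sigma$. If $\gamma_j\ne0$, only one of $\pm\gamma_j$ is an atom. So the numerators have at most simple poles, which are cancelled by the poles of $W$. At $z=0$ we use that the numerators are odd. If $\gamma_1\ne0$ they vanish, and $W$ has a simple zero. If $\gamma_1=0$ they have at most a simple pole, and $W$ has a pole. This proves (1).

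Cauchy's formula now gives
\[ \bchi(z)=(1,0)+\frac1{2\pi i}\oint_\cC\frac{\bchi_+(\zeta)(J(\zeta)-\Id)}{z-\zeta}\,d\zeta. \]
The Cauchy operator is bounded on $L^2(\cC)$, so $\|\bchi_+\|_{L^2}\le2|\cC|^{1/2}$ when $\Delta\le c$. Expanding at infinity gives $|c_1|+|c_2|\le C\Delta$. For a circle, scaling shows that $c$ is absolute and that this last constant is $O(r^2)$.

It remains to recover $v-u$. Since $\tilde\psi=\chi_1\psi+\chi_2\psi_x$,
\[ \tilde\psi/\psi=\chi_1-M(x,t,z)\chi_2=1-c_2z^{-1}+c_1z^{-2}+O(z^{-3}). \]
Multiply this by its value at $-z$, and compare the $z^{-2}$ terms using \eqref{eq:prod} and \eqref{eq:W}. Equality of the masses means that $v(0,0)=u(0,0)$, so we obtain $v(x,t)-u(x,t)=2c_2^2-4c_1$.
\end{proof}

\begin{corollary}\label{cor:gauss}
Let $v_N$ be the $N$-soliton solution whose measure is the ordinary $N$-point Gauss quadrature of $\sigma$. For each compact $X\subset\R^2$ there is $C$ such that $\sup_X|u-v_N|\le(C/N)^{2N/3}$.
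\end{corollary}

\begin{proof}
Both measures lie in $[-\kappa_{2g},\kappa_{2g}]$ and have the same first $2N$ moments. On a large circle $|z|=r$ we therefore have $|\delta|\le C(\kappa_{2g}/r)^{2N}$. Also $\|\Psi^{\pm1}\|\le e^{Cr^3}$ there for $(x,t)\in X$. Take $r=N^{1/3}$ in \eqref{eq:J} and proposition \ref{prop:comp}.
\end{proof}

On growing domains the contour has to be close to $\Gamma$, where $\Theta$ is small. We apply the quadrature to each band separately, so that no new atoms appear outside the contour.

\begin{proof}[Proof of Theorem \ref{thm:st}, part (1)]
For each of the $2g$ components $S$ of $\Gamma$ put $\Phi_S=\int_S\max_{A\in D}\nu_A(s)\,ds$. Since $\nu_A$ is odd,
\begin{equation}\label{eq:PhiS} \sum_S\Phi_S=\int_\Gamma\max_{A\in D}\nu_A(s)\,ds=\Phi(D). \end{equation}
Let $z_S(\zeta)$ be the Joukowski map of the unit disk onto $\overline\C\setminus S$. The harmonic function $\Theta(A,z_S(\zeta))$ vanishes on the unit circle, so it extends across it by reflection. By \eqref{eq:Theta}, the normal derivative of $\Theta$ on either side of $S$ is $\pi\nu_A$. Hence, as $r\uparrow1$,
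\[ \max_{A\in D}\Theta(A,z_S(re^{i\vartheta}))=(1-r)h_S(\vartheta)+O((1-r)^2), \]
where $h_S=\pi|ds/d\vartheta|\max_{A\in D}\nu_A(s)$ with $s=z_S(e^{i\vartheta})$. The function $h_S$ is continuous and even, and its mean over the circle is $\Phi_S$. It is nonnegative because $0\in D$.

Let $\beta_S$ be the image under $z_S$ of the measure $(h_S(\vartheta)+\eta)\,d\vartheta/2\pi$ on the circle $|\zeta|=r_0$. Its mass is $\Phi_S+\eta$. Let $U_S$ be its Green potential in $\overline\C\setminus S$. The inward normal derivative of $U_S\circ z_S$ at $e^{i\vartheta}$ is the Poisson integral of $h_S+\eta$ at $r_0e^{i\vartheta}$. Fix $r_0$ so close to $1$ that this exceeds $h_S+\eta/2$ and that the ellipses $z_S(\{|\zeta|=r_0\})$ are mutually exterior.

Let $\cC$ be the union of the ellipses $\cC_S=z_S(\{|\zeta|=r\})$, with $r_0<r<1$. On $\cC_S$,
\[ U_S-\max_{A\in D}\Theta\ge(1-r)\eta/2-O((1-r)^2). \]
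On the other ellipses $U_S$ is bounded below by a positive constant as $r\uparrow1$, while $\max_{A\in D}\Theta=O(1-r)$. We can therefore fix $r$ and $c>0$ such that $\cC$ avoids $0$ and $\pm\gamma_j$, and
\begin{equation}\label{eq:dom} U_S(z)\ge c+\max_{A\in D}\Theta(A,z)\ge c\qquad\text{for all }S\text{ and all }z\in\cC. \end{equation}

Apply lemma \ref{lem:quad} to each $\sigma|_S$, with $\beta=\beta_S/(\Phi_S+\eta)$ and $n=\lceil(\Phi_S+\eta)L\rceil$. Let $\tilde\sigma$ be the sum of the resulting measures and of the atoms of $\sigma$ off $\Gamma$. It is the measure of an $N$-soliton solution $v$ with $N\le(\Phi(D)+2g\eta)L+3g$. The difference $\tilde\sigma-\sigma$ has mass zero and is supported on $\Gamma$, and
\[ |\delta(z)|\le\sum_S e^{-2LU_S(z)+o(L)},\qquad z\in\cC. \]
Since $\Theta$ is linear in $A$, \eqref{eq:Delta} and \eqref{eq:dom} give $\Delta\le e^{-2cL+o(L)}$ on $LD$. Proposition \ref{prop:comp} completes the proof, after renaming $\eta$.
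\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:st}, part (2)]
Suppose the claim fails. Then along a sequence $L\to\infty$ there are solutions $v$ with at most $(\Phi(D)-\eta)L$ solitons and $\sup_{LD}|u-v|\to0$. Fix a closed disk $Z$ in the open first quadrant. For $z\in Z$ put $\Lambda=\log|\tilde\psi/\psi|$. Then $\Lambda(0,0)=0$, and by \eqref{eq:Lax}, with $M$ and $\tilde M$ evaluated at $(x,t,z)$,
\[ \Lambda_x=\re(M-\tilde M),\qquad \Lambda_t=\re\big[(4z^2-2v)\tilde M-(4z^2-2u)M\big]-(v-u)_x. \]

Let $A$ be a point of the open set whose closure is $D$, and join it to the origin by a polygonal path in that set. The dilated path has length $O(L)$ and stays at distance at least $cL$ from the complement of $LD$. By lemma \ref{lem:weyl}, $\tilde M-M\to0$ uniformly within distance $1$ of this path. The function $M$ is bounded. It follows that both partial derivatives of $\int_0^1\Lambda(x+y,t)\,dy$ tend to zero uniformly on the path, since the term $(v-u)_x$ integrates to a difference of values of $v-u$. Hence $\Lambda(LA)=o(L)$, uniformly for $z\in Z$.

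Combining this with \eqref{eq:Q}, \eqref{eq:Theta} and $\log|\psi|=-\Theta+O(1)$, we get
\begin{equation}\label{eq:limQ} \frac1L\log\left|\frac{Q(LA,z)}{Q(0,z)}\right|\longrightarrow-\int_\Gamma\log|z-s|\,\nu_A(s)\,ds \end{equation}
uniformly on $Z$. These functions are harmonic, so their $z$-derivatives converge inside $Z$.

Pass to a subsequence along which $L^{-1}$ times the zero counting measure of $Q(0,\cdot)$ converges vaguely on $\R$. The limit $\tau_0$ has mass at most $\Phi(D)-\eta$. For a given $A$, a further subsequence gives a limit $\tau_A\ge0$ for the zeros of $Q(LA,\cdot)$. The kernel $(z-s)^{-1}$ vanishes as $s\to\pm\infty$, so the derivative of \eqref{eq:limQ} gives
\[ \int\frac{d(\tau_0-\tau_A)(s)}{z-s}=\int_\Gamma\frac{\nu_A(s)\,ds}{z-s}. \]
By analytic continuation and Stieltjes inversion, $\tau_0-\tau_A=\nu_A\,ds$. Thus $\tau_0\ge\nu_A\,ds$, where $\tau_0$ does not depend on $A$. Letting $A$ run over a countable dense set gives $\tau_0\ge(\max_{A\in D}\nu_A)\,ds$. By \eqref{eq:PhiS}, the mass of $\tau_0$ is at least $\Phi(D)$, a contradiction.
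\end{proof}

\section{Intervals and the Capacity of the Bands}

At fixed time we use a different construction, whose error does not depend on the length of the interval. It rests on the following estimate on a whole half-line.

\begin{proposition}\label{prop:half}
Let $E\subset(0,R]$ be a finite union of compact intervals and let $\eta>0$. The following holds for $m\ge m_0(E,R,\eta)$. Let $w\in\cM_R$ have measure $\sigma$ at $a$. One can replace $\sigma|_{-E}$ by at most $m$ atoms in the hull of $-E$, with at most one in each gap, so that the new measure belongs to a potential $\tilde w\in\cM_{2R}$ with
\[ \sup_{x\ge a}|w(x)-\tilde w(x)|\le\eps_m:=\exp\big(-2m(1/\capa E-3\eta)\big). \]
The mirror statement holds for $\sigma|_E$ and $x\le a$.
\end{proposition}

\begin{proof}
Let $V(z)=\int G(-z,\kappa)\,d\omega_E(\kappa)$ for $\re z\le0$, and $V=0$ for $\re z\ge0$. The function $1/\capa E-V$ is continuous on the sphere, vanishes on $-E$, and is superharmonic elsewhere. It is therefore the Green potential $U^\beta$, for $S=-E$, of its Riesz measure
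\[ d\beta(iy)=\frac1\pi\int\frac{\kappa\,d\omega_E(\kappa)}{\kappa^2+y^2}\,dy, \]
which is a probability measure on the imaginary axis.

Apply lemma \ref{lem:quad} to $\mu=\sigma|_{-E}$ and put $\tilde\sigma=\sigma-\mu+\mu_m$. This measure lies in $[-R,R]$ and has mass at most $R^2$, so it defines $\tilde w\in\cM_{2R}$. Choose a circle $\cC$ in the open left half-plane that encloses $-E$ and on which $V\le\eta$. For large $m$, the function $\delta=\tilde M-M$ satisfies
\[ \max_\cC|\delta|\le\eps':=\exp\big(-2m(1/\capa E-2\eta)\big). \]
The masses agree, so $\oint_\cC\delta=0$. For imaginary $z$, Cauchy's formula then gives
\[ \delta(z)-\delta(-z)=\frac{2z}{z^2-1}\cdot\frac1{2\pi i}\oint_\cC\delta(\zeta)\frac{\zeta^2-1}{z^2-\zeta^2}\,d\zeta. \]
Hence $|\im\delta(ik)|\le C\eps'|k|(1+k^2)^{-2}$ for real $k$.

Let $\varrho,\tilde\varrho$ be the Dirichlet spectral measures of $w,\tilde w$ on $(a,\infty)$. They agree on $(-\infty,0]$, because $\delta$ is holomorphic on the closed right half-plane and real on $[0,\infty)$. For $\lambda=k^2>0$, formula \eqref{eq:M} gives
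\[ d\varrho=\frac k\pi\Big(1+\int\frac{d\sigma(s)}{s^2+k^2}\Big)d\lambda\ge d\varrho_0:=\frac k\pi\,d\lambda, \]
and likewise for $\tilde\varrho$. Therefore
\begin{equation}\label{eq:rho} |d(\tilde\varrho-\varrho)|\le C\eps'(1+\lambda)^{-2}d\varrho_0,\qquad \varrho_0\le\varrho,\qquad\varrho_0\le\tilde\varrho. \end{equation}

Let $\phi,\tilde\phi$ be the solutions at energy $\lambda$ with value $0$ and derivative $1$ at $a$. We use the Gelfand--Levitan equation relative to $w$ \cite[\S20.2]{New82}. It states that
\begin{gather*} \tilde\phi(x)=\phi(x)+\int_a^xK(x,y)\phi(y)\,dy,\qquad \tilde w(x)-w(x)=2\frac d{dx}K(x,x),\\ K(x,y)+F(x,y)+\int_a^xK(x,y')F(y',y)\,dy'=0, \end{gather*}
where $F(x,y)=\int\phi(x,\lambda)\phi(y,\lambda)\,d(\tilde\varrho-\varrho)$. Substituting this expression for $F$ gives $K(x,x)=-\int\phi\tilde\phi\,d(\tilde\varrho-\varrho)$, and so
\begin{equation}\label{eq:GL} \tilde w(x)-w(x)=-2\int(\phi'\tilde\phi+\phi\tilde\phi')(x,\lambda)\,d(\tilde\varrho-\varrho)(\lambda). \end{equation}
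Differentiation under the integral is justified by \eqref{eq:rho}, since the integrand is $O(\lambda^{-1/2})$ locally uniformly in $x$.

Let $H$ be the Dirichlet operator of $w$ on $(a,\infty)$, and put $\lambda_0=8R^2+1$. Since $|w|\le8R^2$, the resolvent $(H+\lambda_0)^{-1}$ maps $L^2$ into the Sobolev space $H^2$ with norm at most $C(R)$. So the functionals $f\mapsto\partial_x^j(H+\lambda_0)^{-1}f(x)$, $j=0,1$, are bounded uniformly in $x\ge a$. Computing their norms in the spectral representation gives
\[ \int\big(\phi(x,\lambda)^2+\phi'(x,\lambda)^2\big)(\lambda+\lambda_0)^{-2}\,d\varrho(\lambda)\le C(R). \]
The same bound holds for $\tilde\phi$ and $\tilde\varrho$. Now \eqref{eq:rho}, \eqref{eq:GL} and the Cauchy--Schwarz inequality give $|\tilde w-w|\le C\eps'$ on $[a,\infty)$. This is at most $\eps_m$ for large $m$. Reflecting $x$ about $a$ reflects $\sigma$, which gives the mirror statement.
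\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}, part (1)]
Write $I=[a,b]$ and $\kappa_*=\min E$. The Dirichlet problem for $u$ on $I$ has at most two eigenvalues in the gap $(-\kappa_*^2,0)$. If an $N$-soliton potential $v$ satisfies $|u-v|\le\eps<\kappa_*^2$ on $I$, the min-max principle gives $n_v(I)\ge n_u(I)-2$. Imposing Dirichlet conditions at $a$ and $b$ gives
\begin{equation}\label{eq:brack} N\ge n_v(-\infty,a)+n_u(I)-2+n_v(b,\infty). \end{equation}
This proves the lower bound.

For the upper bound we may assume that $E$ is a union of $d$ intervals, because capacity is continuous along decreasing sequences of compact sets. Take $\eta$ small and $m$ so large that $\eps_m<\kappa_*^2$. Apply proposition \ref{prop:half} to $u$ at $a$ to get $u_1$. Then apply its mirror statement to $u_1$ at $b$ to get $v$. We have $|u-v|\le2\eps_m$ on $I$, and it remains to count the atoms in the measure of $v$ at $b$.

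Call a point of the spectrum exceptional if it lies in $(-\infty,0)\setminus\Sigma_E$, which is a union of $d+1$ intervals. Below, $C_d$ denotes constants that depend only on $d$. The operator $H_u$ has no exceptional points, so it has at most $d+1$ after a Dirichlet condition is imposed at $a$. By construction, $H_{u_1}$ with that condition has at most $2d$, and $n_{u_1}(-\infty,a)\le m+d+1$. Consequently $H_{u_1}$ with Dirichlet conditions at any subset of $\{a,b\}$ has at most $C_d$ exceptional points.

On $I$ we have $|u-u_1|<\kappa_*^2$, so $u_1$ has at most $n_u(I)$ Dirichlet eigenvalues in $(-\infty,-\kappa_*^2]$. Its other negative eigenvalues on $I$ are exceptional. Thus $n_{u_1}(I)\le n_u(I)+C_d$, and removing the condition at $a$ gives
\[ n_{u_1}(-\infty,b)\le n_u(I)+m+C_d. \]
Off $E$, the measure of $u_1$ at $b$ therefore consists of at most $n_u(I)+m+C_d$ atoms. The second step replaces its part on $E$ by at most $m$ atoms. So $v$ is an $N$-soliton potential with $N\le n_u(I)+2m+C_d$. Choosing the least admissible $m$ with $2\eps_m\le\eps$ and renaming $\eta$ completes the proof.
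\end{proof}

For the matching lower bound we must show that each of the two half-lines in \eqref{eq:brack} carries its own share of the extra solitons. We use a test function that changes sign at $s=0$, so that atoms belonging to the other half-line can only strengthen the inequality.

\begin{proof}[Proof of Theorem \ref{thm:int}, part (2)]
Let $v$ be a multisoliton potential with $|u-v|\le\eps$ on $I=[a,b]$. Let $\sigma,\tilde\sigma$ be the measures of $u,v$ at $a$. Put $n=n_v(-\infty,a)$, which is the number of negative atoms of $\tilde\sigma$. By \eqref{eq:brack} and reflection in $x$, it suffices to prove
\begin{equation}\label{eq:goal} \exp\big(-2(n+1)(1/\capa E+2\eta)\big)\le C(\eps+e^{-c|I|}), \end{equation}
with constants that depend only on $E$ and $\eta$.

Restrict $\omega_E$ to the set where its density is below a large constant, normalize it, and reflect it to $-E$. This gives a probability measure $\omega$ on $-E$ with bounded density, whose Green potential in the left half-plane is at most $1/\capa E+\eta$. We claim that the density $\sigma'$ of $\sigma$ satisfies
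\begin{equation}\label{eq:szego} \int\log\sigma'\,d\omega\ge-C. \end{equation}
Put $R=\max E$. The function $h(\zeta)=1+\int(s^2-\zeta)^{-1}d\sigma(s)$ maps the upper half-plane to itself, is positive on $\R\setminus[0,R^2]$, and equals $1$ at infinity. Hence $\log h(\zeta)=\int_0^{R^2}\xi(y)(y-\zeta)^{-1}dy$ with $0\le\xi\le1$. By the $L^2$ bound for the Hilbert transform, the boundary values of $\log|h|$ have $L^2(\R)$ norm at most $\pi R$.

Since $u$ is reflectionless on $\Sigma_E$, we have $M(-s-i0)=\overline{M(s+i0)}$ for almost every $s\in\Gamma$. By \eqref{eq:W},
\[ \pi\sigma'(s)=\tfrac12|W(s+i0)|=|s|\,|h(s^2+i0)| \]
for these $s$. As $\omega$ has bounded density and $0\notin E$, \eqref{eq:szego} follows.

Let $\cC$ be the circle $|z-1|=r|z+1|$ with $r<1$. It lies in the right half-plane. Denote its center by $\alpha_0$, its real points by $\alpha_1<\alpha_2$, and its exterior on the sphere by $\Omega$. Fix $r$ so close to $1$ that $E\subset(\alpha_1,\alpha_2)$ and that the Green function $G_\Omega$ exceeds that of the left half-plane by at most $\eta$ on $(-E)\times(-E)$. By the maximum principle for Green potentials,
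\begin{equation}\label{eq:GO} \int G_\Omega(s,y)\,d\omega(s)\le1/\capa E+2\eta,\qquad y\in\Omega. \end{equation}

On $\Omega\cap(0,\infty)$ the measure $\sigma$ consists of at most one atom, which lies in $(0,\alpha_1)$. Let $B$ be the Blaschke product of $\Omega$, real on $\R$, with simple zeros at this atom (if present) and at the $n$ negative atoms of $\tilde\sigma$. Define
\[ F(z)=-z\,B(z)^2\,\frac{(z-\alpha_1)^2(z-\alpha_2)^2}{(z-\alpha_0)^6}. \]
This function is holomorphic on $\overline\Omega$ and vanishes at infinity. On $\cC$ it satisfies $|F|\le C|\im z|^2$. Cauchy's formula, Fubini's theorem and lemma \ref{lem:weyl} with $Z=\cC$ give
\begin{equation}\label{eq:test} \Big|\int_{\Omega\cap\R}F\,d(\sigma-\tilde\sigma)\Big|=\Big|\frac1{2\pi i}\oint_\cC F\,(M_u-M_v)\,dz\Big|\le C(\eps+e^{-c|I|}). \end{equation}

The function $F$ vanishes at the negative atoms of $\tilde\sigma$ and is nonpositive on $\Omega\cap[0,\infty)$. Therefore $\int_{\Omega\cap\R}F\,d\tilde\sigma\le0$. It is nonnegative on $(-\infty,0]$ and vanishes at the possible positive atom of $\sigma$ in $\Omega$. Hence the left side of \eqref{eq:test} is at least $c\int_{-E}B^2\,d\sigma$. By Jensen's inequality,
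\[ \int_{-E}B^2\,d\sigma\ge c\int B^2\sigma'\,d\omega\ge c\exp\Big(\int\log\sigma'\,d\omega+2\int\log|B|\,d\omega\Big). \]
Finally, $-\log|B|$ is a sum of at most $n+1$ functions $G_\Omega(\cdot,y)$. So \eqref{eq:szego} and \eqref{eq:GO} give \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fg}]
A finite gap potential satisfies all hypotheses of theorem \ref{thm:int}, so we only need $n_u(I)=\rho|I|+O(1)$. Fix an energy in the gap $(-\kappa_1^2,0)$. By oscillation theory, $\pi n_u(I)$ differs by a bounded amount from the increment over $I$ of the Pr\"ufer angle of the Weyl solution at this energy. Modulo $\pi$, this angle is a continuous function on the isospectral torus, evaluated along a linear flow. It is therefore a linear function of $x$ plus a bounded function. Its slope is $\pi$ times the integrated density of states in the gap, which is $\rho$.
\end{proof}

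\section{Conclusions}

We have found the number of solitons needed to reproduce a finite gap solution on a large domain. The answer is governed by three measures on the bands, whose Green potentials there are $\kappa$, $4\kappa^3$ and $1$. The first two give the cost of the size of the domain. On long intervals, the third gives the cost of the accuracy.

Three questions remain open. We do not know the second term of $N(LD,\eps)$ for a space-time domain. We have not determined the sharp behavior of $N(I,\eps)$ when $|I|$ is comparable to $\log(1/\eps)$. Finally, theorem \ref{thm:int} uses the spectral gap below zero, and it would be interesting to know what replaces the logarithmic term when that gap closes.

\begin{thebibliography}{99}

\bibitem{CERT} Congy, T., G. A. El, G. Roberti and A. Tovbis, ``Dispersive hydrodynamics of soliton condensates for the Korteweg--de Vries equation,'' {\it J. Nonlinear Sci.} 33, 2023 (arXiv:2208.04472).

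\bibitem{Doy26} Doyon, B., ``Where solitons are in a KdV soliton gas,'' 2026 (arXiv:2605.18093).

\bibitem{DZZ16} Dyachenko, S., D. Zakharov and V. Zakharov, ``Primitive potentials and bounded solutions of the KdV equation,'' {\it Phys. D} 333:148--156, 2016.

\bibitem{GH03} Gesztesy, F. and H. Holden, {\it Soliton Equations and Their Algebro-Geometric Solutions}, Vol. I, Cambridge University Press, 2003.

\bibitem{GGJM} Girotti, M., T. Grava, R. Jenkins and K. McLaughlin, ``Rigorous asymptotics of a KdV soliton gas,'' {\it Comm. Math. Phys.} 384:733--784, 2021.

\bibitem{GMM} Gkogkou, A., G. Mazzuca and K. McLaughlin, ``The formation of a soliton gas condensate for the focusing nonlinear Schr\"odinger equation,'' 2025 (arXiv:2502.14749).

\bibitem{Gon78} Gonchar, A. A., ``On the speed of rational approximation of some analytic functions,'' {\it Math. USSR Sb.} 34:131--145, 1978.

\bibitem{GL78} Gonchar, A. A. and G. L\'opez Lagomasino, ``On Markov's theorem for multipoint Pad\'e approximants,'' {\it Math. USSR Sb.} 34:449--459, 1978.

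\bibitem{HMR} Hur, I., M. McBride and C. Remling, ``The Marchenko representation of reflectionless Jacobi and Schr\"odinger operators,'' {\it Trans. Amer. Math. Soc.} 368, 2016 (arXiv:1401.7704).

\bibitem{JT} Jenkins, R. and A. Tovbis, ``Approximation of the thermodynamic limit of finite-gap solutions to the focusing NLS hierarchy by multisoliton solutions,'' 2025.

\bibitem{LW80} Landau, H. J. and H. Widom, ``Eigenvalue distribution of time and frequency limiting,'' {\it J. Math. Anal. Appl.} 77:469--481, 1980.

\bibitem{Lun85} Lundina, D. Sh., ``Compactness of the set of reflectionless potentials,'' {\it Teor. Funktsii Funktsional. Anal. i Prilozhen.} 44, 1985 [in Russian].

\bibitem{Mar91} Marchenko, V. A., ``The Cauchy problem for the KdV equation with non-decreasing initial data,'' in V. E. Zakharov (ed.), {\it What Is Integrability?}, Springer, 1991.

\bibitem{Nab19} Nabelek, P. V., ``Algebro-geometric finite gap solutions to the Korteweg--de Vries equation as primitive solutions,'' 2019 (arXiv:1907.09667).

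\bibitem{New82} Newton, R. G., {\it Scattering Theory of Waves and Particles}, 2nd ed., Springer, 1982.

\bibitem{ZMNP84} Novikov, S., S. Manakov, L. Pitaevskii and V. Zakharov, {\it Theory of Solitons: The Inverse Scattering Method}, Consultants Bureau, 1984.

\bibitem{ST97} Saff, E. B. and V. Totik, {\it Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem{SY97} Sodin, M. and P. Yuditskii, ``Almost periodic Jacobi matrices with homogeneous spectrum, infinite-dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions,'' {\it J. Geom. Anal.} 7:387--435, 1997.

\end{thebibliography}

\end{document}
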